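\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\scon}{\mathrm{sc}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bff}{\mathbf f}

\begin{document}

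\title[Normality via Cartan directions]{Normality of Schubert varieties in twisted affine Grassmannians:\\ a proof via Cartan directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bieker's criterion, which decides whether a Schubert variety in a twisted affine Grassmannian is normal from the fundamental group of a Levi subgroup. Starting from the normality theorem for simply connected groups, the proof needs only a bound on the poles of a matrix coefficient, a calculation in rank one, and two lemmas on root systems.

The argument applies at every point of the Schubert variety, so it also determines the normal locus.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of Schubert varieties in partial affine flag varieties govern those of local models, and hence those of integral models of Shimura varieties and of moduli spaces of shtukas. For a reductive group $G$ over $k(\!(t)\!)$, their normality depends on the characteristic $p$ of $k$.

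Under the assumption $p\nmid\#\pi_1(G^{\der})$, normality goes back to Faltings \cite{Fal} for split groups and to Pappas--Rapoport \cite{PR} for tamely ramified groups; see \cite{FHLR,Lou} for wild ramification. Haines--Louren\c{c}o--Richarz \cite{HLR} discovered that it usually fails without this assumption. Bieker--Richarz \cite{BR} then listed the normal Schubert varieties in the affine Grassmannian of a split almost simple group. Bieker \cite{Bie} found a uniform criterion which explains this list and covers twisted groups as well.

The purpose of this note is to give a simpler proof of that criterion.

\subsection{Results}
Let $k$ be an algebraically closed field of characteristic $p\geq0$, let $F=k(\!(t)\!)$, and let $I$ be the absolute Galois group of $F$. We consider connected reductive $F$-groups of the form
\begin{equation}\label{eq:tame}
G\simeq\prod_j\Res_{F_j/F}G_j,\qquad G_j\text{ split over a tamely ramified extension of }F_j,
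\end{equation}
for finitely many finite separable extensions $F_j/F$. For the converse statements we require a decomposition \eqref{eq:tame} in which, moreover,
\begin{equation}\label{eq:strong}
\text{each }G_j^{\scon}\text{ is a product of absolutely almost simple }F_j\text{-groups.}
\end{equation}
Here $G_j^{\scon}$ is the simply connected cover of the derived group. Split groups satisfy \eqref{eq:strong}. So do adjoint groups satisfying \eqref{eq:tame}, since they are products of Weil restrictions of tamely ramified absolutely simple groups.

\subsubsection{The normality criterion}
Let $x$ be a special vertex in the apartment of a maximal split torus $S\subset G$. Let $T$ be the centralizer of $S$ and $B\supset T$ a Borel subgroup. A dominant $\mu\in X_*(T)_I$ defines a Schubert variety $\Gr_{\leq\mu}$ in the affine Grassmannian $\Gr_{G,x}$. It is the union of the orbits of the points $t^\lambda$ for dominant $\lambda\leq\mu$. Let $M_{\lambda,\mu}\subset G$ be the standard Levi subgroup given by the simple \'echelonnage coroots occurring in $\mu-\lambda$. We put $M_\mu=M_{\lambda,\mu}$ when $\lambda$ is the unique minuscule dominant element below $\mu$.

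\begin{theorem}[{Bieker \cite[Theorems 1.1 and 6.4(2)]{Bie}}]\label{thm:criterion}
Suppose that $G$ satisfies \eqref{eq:tame}.
\begin{enumerate}
\item If $p\nmid\#\pi_1(M_\mu^{\der})$, then $\Gr_{\leq\mu}$ is normal.
\item The converse holds if $x$ is absolutely special and $G$ satisfies \eqref{eq:strong}. The latter condition holds when $G$ is split or adjoint.
\end{enumerate}
\end{theorem}

The consequence for admissible sets, which is what the applications to local models use, is Corollary \ref{cor:adm}.

\subsubsection{The normal locus}
We obtain Theorem \ref{thm:criterion} from the following pointwise statement.

\begin{theorem}\label{thm:locus}
Suppose that $G$ satisfies \eqref{eq:tame}, and let $\lambda\leq\mu$ be dominant.
\begin{enumerate}
\item If $p\nmid\#\pi_1(M_{\lambda,\mu}^{\der})$, then $\Gr_{\leq\mu}$ is normal at $t^\lambda$.
\item The converse holds if $x$ is absolutely special and $G$ satisfies \eqref{eq:strong}.
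\end{enumerate}
\end{theorem}

Part (1) also follows from \cite[Corollary 4.6]{Bie}. Part (2) appears to be new for general $\lambda$. Bieker--Richarz treat minimal degenerations for split groups and leave the determination of the normal locus open. Theorem \ref{thm:locus} shows, for instance, that the normal open subset found in type $A$ in \cite[Corollary 1.3]{BR} is the whole normal locus.

\subsection{Proof strategy}
Like \cite{Bie}, we start from the known fact that the Schubert varieties of $G^{\scon}$ are the normalizations of those of $G$ (Theorem \ref{thm:input}). This is our only input beyond the structure theory of reductive groups and their flag varieties.

From there, the proof in \cite{Bie} uses twisted negative loop groups to construct transversal slices, and proves a Levi lemma in order to replace $G$ by $M_\mu$. For the converse it checks case by case that $M_\mu$ inherits \eqref{eq:strong}, and then reduces to the tangent spaces of quasi-minuscule Schubert varieties. These are controlled in \cite{HLR} by lifting to the Witt vectors and studying minimal nilpotent orbits in characteristic zero. We use none of these steps.

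Instead, we observe in Section \ref{sec:schubert} that the differential of the normalization map at $t^\lambda$ can only kill vectors in the space $C$ of tangent directions along the maximal torus. In Section \ref{sec:cartan} we bound $C$ from both sides. Fundamental representations show that $C$ involves only the coroots occurring in $\mu-\lambda$, which gives sufficiency. A calculation with matrices of size two or three produces an element of $C$ from each suitable coroot, and by Section \ref{sec:roots} there are enough such coroots to span the coroot lattice of $M_{\lambda,\mu}$. This gives necessity. The deductions are carried out in Section \ref{sec:proof}.

The individual techniques have precedents. Testing normality on tangent spaces is an idea of \cite[Proposition 2.1]{HLR}. The upper bound comes from the pole conditions of Finkelberg--Mirkovi\'c \cite{FM}, which are applied to tangent spaces for split groups by Kisin--Pappas--Zhou \cite[\S4]{KPZ} and Besson--Hong--Yu \cite{BHY}. The rank one calculation is the one made over $\mathbb C$ by Pappas--Zhou \cite[\S\S2--3]{PZ} in their study of the smooth locus. We prove the versions that we need. Our contribution is that, because of Lemma \ref{lem:span}, the two bounds are close enough to decide normality.

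\section{Root systems and coroot lattices}\label{sec:roots}

\subsection{Absolute and \'echelonnage coroots}
Let $\Delta$ be the set of simple absolute roots of $(G,B,T)$. Let $Q=X_*(T^{\scon})\subset X_*(T)$ be the absolute coroot lattice, and let $\omega_\alpha$, $\alpha\in\Delta$, be the fundamental weights. We write $\bar\gamma$ for the image of $\gamma\in X_*(T)$ in $X_*(T)_I$. Fix an inner product $(\,,\,)$ on $X_*(T)_{\mathbb R}$ invariant under $I$ and the absolute Weyl group. Averaging over $I$ maps $X_*(T)_I$ to $X_*(T)_{\mathbb R}$, and we use this map to form inner products and pairings with characters.

The $\bar\alpha^\vee$, $\alpha\in\Delta/I$, are a basis of the reduced root system $\Sigma^\vee\subset Q_I\subset X_*(T)_I$ of \emph{\'echelonnage coroots}, whose Weyl group is the relative Weyl group $W_0$; see \cite{Hai}. The image of an absolute coroot $\beta^\vee$ lies in $\Sigma^\vee$ if the relative root $\beta|_S$ is non-divisible, and in $2\Sigma^\vee$ otherwise. For arbitrary $\nu,\nu'\in X_*(T)_I$ we write $\nu\leq\nu'$ if $\nu'-\nu$ is a sum of simple \'echelonnage coroots. The dominant $W_0$-conjugate of $\nu$ is denoted $\nu^+$.

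From now on we fix dominant $\lambda\leq\mu$ and put $M=M_{\lambda,\mu}$. Its simple absolute roots form the set $\Delta_M$ of those $\alpha\in\Delta$ for which $\bar\alpha^\vee$ occurs in $\mu-\lambda$, that is, $\langle\omega_\alpha,\mu-\lambda\rangle>0$. Let $Q_M\subset Q$ be the span of their coroots, and set
\[
\fz=\ker\bigl(Q_M\otimes k\to X_*(T)\otimes k\bigr).
\]
Since $\pi_1(M^{\der})$ is the torsion subgroup of $X_*(T)/Q_M$, we have
\begin{equation}\label{eq:z}
\fz\neq0\quad\Longleftrightarrow\quad p\mid\#\pi_1(M^{\der}).
\end{equation}

\subsection{Generators of the coroot lattice}

\begin{definition}
An absolute coroot $\gamma$ is \emph{good} if $\bar\gamma\in\Sigma^\vee$, $(\lambda,\bar\gamma)\geq0$ and $(\lambda+\bar\gamma)^+\leq\mu$.
\end{definition}

The stabilizer of $\lambda$ in $W_0$ permutes the good coroots.

\begin{lemma}\label{lem:span}
The subgroup $Q'\subset Q$ generated by the good coroots contains $Q_M$.
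\end{lemma}

\begin{proof}
Let $R$ be the set of positive absolute coroots $\gamma$ with $\bar\gamma\in\Sigma^\vee$ and $\lambda+\bar\gamma\leq\mu$. It contains $\alpha^\vee$ for all $\alpha\in\Delta_M$, so it suffices to prove $R\subset Q'$. Call $\gamma\in R$ \emph{short} if $\bar\gamma$ has minimal length in its irreducible component of $\Sigma^\vee$.

Suppose that $\gamma\in R$ is not good. Then $\lambda+\bar\gamma$ is not dominant, so $(\lambda+\bar\gamma,\bar\alpha^\vee)<0$ for some $\alpha\in\Delta$. We use a standard argument for the dominance order, cf.~\cite{Ste}. We have $(\mu-\lambda-\bar\gamma,\bar\alpha^\vee)>0$, and distinct simple coroots have non-positive inner product. Hence $\bar\alpha^\vee$ occurs in $\mu-\lambda-\bar\gamma$, that is,
\begin{equation}\label{eq:raise}
\lambda+\bar\gamma+\bar\alpha^\vee\leq\mu.
\end{equation}
In particular $\alpha^\vee\in R$. Let $a$ be the \'echelonnage root with coroot $\bar\alpha^\vee$, and put $m=-\langle a,\bar\gamma\rangle$. Then $m>\langle a,\lambda\rangle\geq0$, and so $\bar\gamma+\bar\alpha^\vee\in\Sigma^\vee$. We lift this element to an absolute coroot $\gamma'$ as follows.
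\begin{itemize}
\item[(a)] If $m=1$, the reflection $s_a\in W_0$ fixes $\lambda$. Put $\gamma'=s_a\gamma$.
\item[(b)] If $m\geq2$, then $\alpha^\vee$ is short and $\gamma$ is not. The negative number $(\bar\gamma,\bar\alpha^\vee)$ is the average of the $(\gamma,\sigma\alpha^\vee)$ for $\sigma\in I$. After replacing $\alpha$ by a Galois conjugate we may therefore assume $(\gamma,\alpha^\vee)<0$. Put $\gamma'=\gamma+\alpha^\vee$.
\end{itemize}
In both cases $\gamma'\in R$ by \eqref{eq:raise}, and $\gamma'$ has greater height than $\gamma$.

It follows that every short element of $R$ is good. Indeed, a counterexample $\gamma$ of maximal height would fall under (a), and then $\gamma'$ would be a higher counterexample. Now suppose that $\gamma\in R\setminus Q'$ has maximal height. Then $\gamma'\in Q'$. In case (a) we get $\gamma=s_a\gamma'\in Q'$. In case (b) the short coroot $\alpha^\vee$ is good, and we get $\gamma=\gamma'-\alpha^\vee\in Q'$. Both are contradictions.
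\end{proof}

\section{Schubert varieties and their normalizations}\label{sec:schubert}

\subsection{Definitions and known results}
Let $\cO=k[\![t]\!]$. Fix a finite Galois extension $F'/F$ splitting $G$, with ring of integers $\cO'$ and valuation $v$ normalized by $v(t)=1$. We work in the reduced Bruhat--Tits building, which is the same for $G$ and $G^{\scon}$. A special vertex is \emph{absolutely special} if its component in each absolutely simple factor of the adjoint group remains special over the minimal splitting field of that factor \cite{PZ}.

A facet $\bff$ has a parahoric group scheme $\cG_\bff$ and a partial affine flag variety $\Fl_{G,\bff}=LG/L^+\cG_\bff$, and $\Gr_{G,x}=\Fl_{G,x}$. For a second facet $\bff'$ and $w\in G(F)$, the Schubert variety $\mathcal S_w(\bff',\bff)$ is the reduced closure of the $L^+\cG_{\bff'}$-orbit of $w$ in $\Fl_{G,\bff}$. Under \eqref{eq:tame} it is the product of the corresponding Schubert varieties of the $F_j$-groups $G_j$; see \cite[\S3]{HR}.

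For $\nu\in X_*(T)_I$ let $t^\nu\in T(F)$ be a preimage under the Kottwitz map, normalized so that $v(\chi(t^\nu))=\langle\chi,\nu\rangle$ for $\chi\in X^*(T)$. We use the same symbol for its class in $\Gr_{G,x}$. Then $\Gr_{\leq\mu}=\mathcal S_{t^\mu}(x,x)$, and it contains $t^\nu$ if and only if $\nu^+\leq\mu$ \cite[Corollary 1.8, Proposition 2.8]{Ric}.

\begin{theorem}\label{thm:input}
Let $w\in G^{\scon}(F)$, and let $\mathcal S_w^{\scon}(\bff',\bff)\subset\Fl_{G^{\scon},\bff}$ be the associated Schubert variety of $G^{\scon}$.
\begin{enumerate}
\item If $G$ satisfies \eqref{eq:tame}, then $\mathcal S_w^{\scon}(\bff',\bff)$ is normal.
\item The natural map $\mathcal S_w^{\scon}(\bff',\bff)\to\mathcal S_w(\bff',\bff)$ is finite, birational and bijective.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 0.3]{PR}, applied to each $G_j^{\scon}$; arbitrary pairs of facets reduce to Iwahori orbits by \cite[\S3.1]{HR}. Part (2) is \cite[Proposition 3.5]{HR}. We assume \eqref{eq:tame} from now on.

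\subsection{The normalization and its differential}
Put $y=t^\lambda x$. Let $K_x$ and $K_y=t^\lambda K_xt^{-\lambda}$ be the stabilizers of $x$ and $y$ in $G^{\scon}(F)$. These are the parahoric subgroups, because $G^{\scon}$ is simply connected. Let $o$ be the base point of $\Fl_{G^{\scon},y}$, and consider
\[
\phi\colon\Fl_{G^{\scon},y}\longrightarrow\Fl_{G,y}\xrightarrow{\ \sim\ }\Gr_{G,x},\qquad go\longmapsto gt^\lambda.
\]
This map is injective on $k$-points, since $K_y$ is the full stabilizer of $y$. Choose $n\in T^{\scon}(F)$ lifting $\mu-\lambda\in Q_I$; we may take $t^\mu=nt^\lambda$. Let $X$ be the reduced closure of $K_xno$. By Theorem \ref{thm:input}, the map $\phi\colon X\to\Gr_{\leq\mu}$ is the normalization. A $k$-point of $\Fl_{G^{\scon},y}$ lies in $X$ if and only if its image lies in $\Gr_{\leq\mu}$. In particular $o\in X$.

Let $\cT$ and $\cT^{\scon}$ be the connected N\'eron models of $T$ and $T^{\scon}$. The fundamental weights identify $T^{\scon}$ with $\prod_{\alpha\in\Delta/I}\Res_{F_\alpha/F}\mathbb G_m$, where $F_\alpha$ is the field of definition of $\alpha$. They identify $\cT^{\scon}$ with the analogous product over the rings of integers. Thus
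\[
\ft:=\Lie T^{\scon}=(Q\otimes F')^I,\qquad \ft_0:=\Lie\cT^{\scon}=\ft\cap(Q\otimes\cO').
\]
The tangent space of $\Fl_{G^{\scon},y}$ at $o$ is $\Lie G^{\scon}/\Lie\cG_y^{\scon}$, and similarly for $G$. The open cells of $\cG_y^{\scon}$ and $\cG_y$ are $\mathcal U^-\times\cT^{\scon}\times\mathcal U^+$ and $\mathcal U^-\times\cT\times\mathcal U^+$, with the same unipotent factors $\mathcal U^\pm$ \cite[\S4.6]{BT}. So each of the two tangent spaces is the direct sum of a torus part, of $S$-weight zero, and a root part, and $d\phi$ is an isomorphism on the root parts. We define the space of \emph{Cartan directions} by
\[
C=T_oX\cap(\ft/\ft_0)\ \subset\ Q\otimes(F'/\cO').
\]

\begin{lemma}\label{lem:test}
The variety $\Gr_{\leq\mu}$ is normal at $t^\lambda$ if and only if $C\to\Lie T/\Lie\cT$ is injective.
\end{lemma}

\begin{proof}
The ring $\cO_{X,o}$ is the normalization of the local ring at $t^\lambda$. It is finite over that ring and has the same residue field. By Nakayama's lemma, the two rings are equal if and only if $d\phi$ is injective on $T_oX$. We have just seen that the kernel of $d\phi$ lies in $\ft/\ft_0$.
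\end{proof}

\section{Cartan directions in tangent spaces}\label{sec:cartan}

\subsection{An upper bound}

\begin{proposition}\label{prop:upper}
If the class of $H=\sum_{\alpha\in\Delta}h_\alpha\alpha^\vee\in\ft$ lies in $C$, then $v(h_\alpha)\geq-\langle\omega_\alpha,\mu-\lambda\rangle$ for all $\alpha\in\Delta$. In particular, $C\subset Q_M\otimes(F'/\cO')$.
\end{proposition}

\begin{proof}
Put $\omega=\omega_\alpha$, and let $V$ be the irreducible representation of $G^{\scon}_{F'}$ of lowest weight $-\omega$. View $x$ in the apartment of $T^{\scon}_{F'}$. Its stabilizer in $G^{\scon}(F')$ is bounded, so it preserves an $\cO'$-lattice $\Lambda\subset V$. This stabilizer contains $K_x$. It also contains $Q\otimes k^\times$, and since $k$ is infinite, $\Lambda$ is the sum of its intersections with the weight spaces $V_\chi$. Let $\ell$ generate $\Lambda\cap V_{-\omega}$.

For each weight $\chi$ of $V$, the character $\chi+\omega$ is a sum of positive roots. So we can define an action $\rho$ of $T(F)$ on $V$ by letting $s$ act on $V_\chi$ as $(\chi+\omega)(s)$. This action fixes $\ell$, and $\rho(t^\mu)\Lambda\subset\Lambda$ because $\mu$ is dominant. If a geometric point $\tilde s$ of $T^{\scon}$ has the same image as $s$ in the adjoint group, then $\rho(s)=\omega(\tilde s)\tilde s$. Hence $\rho(s)g\rho(s)^{-1}=sgs^{-1}$ on $V$ for $g\in G^{\scon}(F)$, and $n$ acts as $\omega(n)^{-1}\rho(n)$. Therefore the lattice $\Lambda'=\rho(t^\lambda)\Lambda$ contains $\ell$, is stable under $K_y$, and satisfies
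\[
n\Lambda'=\omega(n)^{-1}\rho(t^\mu)\Lambda\subset\omega(n)^{-1}\Lambda.
\]

The action of $K_y$ on $\Lambda'$ comes from an action of the smooth group scheme $\cG_y^{\scon}$ \cite[\S1.7]{BT}. So $go\mapsto g\Lambda'$ is a morphism from $\Fl_{G^{\scon},y}$ to the affine Grassmannian of $\cO$-lattices in $V$. The closed condition
\[
g\Lambda'\subset\omega(n)^{-1}\Lambda
\]
holds on $K_xno$, hence on the reduced scheme $X$. Apply it to the $k[\varepsilon]/(\varepsilon^2)$-point of $X$ given by $g=1+\varepsilon H$. Since $g\ell=(1-\varepsilon h_\alpha)\ell$, we obtain $h_\alpha\in\omega(n)^{-1}\cO'$. Finally, $v(\omega(n))=\langle\omega,\mu-\lambda\rangle$.
\end{proof}

\subsection{A lower bound at absolutely special level}\label{sec:lower}
In this subsection we assume:
\begin{equation}\label{eq:reduced}
\text{$x$ is absolutely special, and $G^{\scon}$ is a product of tamely ramified absolutely almost simple groups.}
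\end{equation}
Recall that a tamely ramified extension of $F$ of degree $d$ is cyclic and is generated by a $d$-th root of $t$.

\begin{proposition}\label{prop:lower}
Let $\gamma$ be a good coroot with field of definition $E$. Put $d=[E:F]$, and let $u\in E$ satisfy $u^d=t$. Then the class of $\Tr_{E/F}(u^{-1}\gamma)\in\ft$ lies in $C$.
\end{proposition}

\begin{proof}
\emph{Coordinates.} Write $\gamma=\beta^\vee$ and $b=\beta|_S$. Let $G_b\subset G^{\scon}$ be the simply connected subgroup generated by the root groups $U_{\pm b}$. By \cite[\S4.1]{BT}, it is $\Res_{E/F}\mathrm{SL}_2$ unless $2b$ is a root. If $2b$ is a root, it is the special unitary group of the hermitian form on $E^3$ with matrix $\mathrm{antidiag}(1,1,1)$. In that case $d=2$, $p\neq2$, and $E$ is the splitting field of the factor containing $G_b$; we write $c\mapsto c^\sigma$ for its conjugation.

Thus $G_b(F)\subset\mathrm{SL}_r(E)$ with $r=2$ or $r=3$. Here $U_b$ is upper triangular, $T^{\scon}\cap G_b$ is diagonal, and for $c\in E^\times$ the norm $\tau(c):=N_{E/F}(\gamma(c))$ is
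\[
\diag(c,c^{-1}),\qquad\text{respectively}\qquad\diag\bigl(c,\ c^\sigma/c,\ 1/c^\sigma\bigr).
\]
The point $y$ determines a vertex in the diagonal apartment of $\mathrm{SL}_r(E)$. For $r=2$ this holds because $y$ is special. For $r=3$ it holds because $y$, like $x$, is absolutely special; the vertex is then Galois invariant, so it is the class of $\tau(u^i)\cO_E^3$ for some $i$. After a diagonal change of coordinates we may therefore assume that $K_y\cap G_b(F)$ consists of the integral matrices in $G_b(F)$. Since $(\lambda,\bar\gamma)\geq0$, conjugation by $t^\lambda$ multiplies the entries above the diagonal by elements of $\cO_E$. Hence
\begin{equation}\label{eq:unip}
\text{every integral matrix in $U_b(F)$ lies in $K_x\cap K_y$.}
\end{equation}

\emph{A curve in $X$.} Let $e_{ij}$ be the matrix units. For $c\in k^\times$ the matrices $1+cu^{-1}e_{r1}$ and $1-c^{-1}ue_{1r}$ lie in $G_b(F)$; for $r=3$ this uses $u^\sigma=-u$. The product
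\[
\tau(u)^{-1}(1-c^{-1}ue_{1r})(1+cu^{-1}e_{r1})=
\begin{pmatrix}0&-c^{-1}\\ c&u\end{pmatrix},
\quad\text{respectively}\quad
\begin{pmatrix}0&0&-c^{-1}\\ 0&-1&0\\ -c&0&-u\end{pmatrix},
\]
lies in $K_y$. By \eqref{eq:unip} it follows that $(1+cu^{-1}e_{r1})o\in K_x\tau(u)o$. Now $\phi(\tau(u)o)=t^{\lambda+\bar\gamma}$ lies in $\Gr_{\leq\mu}$ because $\gamma$ is good, so $\tau(u)o\in X$. Thus the morphism $c\mapsto(1+cu^{-1}e_{r1})o$ maps $\mathbb A^1$ into $X$. Differentiating at $c=0$ shows that the class of $u^{-1}e_{r1}$ lies in $T_oX$.

\emph{Conjugation.} The $k$-vector space $T_oX$ is stable under the adjoint action of $K_x\cap K_y$. This group contains $Q^I\otimes k^\times$, so $T_oX$ contains the $S$-weight components of each of its elements. By \eqref{eq:unip} the group also contains
\[
g=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\text{respectively}\qquad
g=\begin{pmatrix}1&1&-1/2\\0&1&-1\\0&0&1\end{pmatrix}.
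\]
So $C$ contains the class of the weight zero component of $u^{-1}ge_{r1}g^{-1}$, which is its diagonal part:
\[
u^{-1}\diag(1,-1),\qquad\text{respectively}\qquad-\tfrac12u^{-1}\diag(1,-2,1).
\]
Up to the factor $-\frac12$ in the second case, this is the value at $u^{-1}$ of the differential of $\tau$, namely $\Tr_{E/F}(u^{-1}\gamma)$.
\end{proof}

\section{The normality criterion}\label{sec:proof}

\subsection{A central element}
Assume \eqref{eq:reduced}. Write $Q=\bigoplus_iQ_i$ according to the almost simple factors of $G^{\scon}$, and let $d_i$ be the degree of the splitting field of the $i$-th factor. The Galois group of the splitting field of $G^{\scon}$ is cyclic. A generator $\sigma$ acts on $Q_i$ by a diagram automorphism of order $d_i$, so $d_i\in\{1,2,3\}$, and $d_i\neq p$ by tameness. The next lemma is trivial for split groups.

\begin{lemma}\label{lem:central}
If $\fz\neq0$, then there are an integer $d$ among the $d_i$ and a non-zero $z\in\fz\cap\bigoplus_{d_i=d}Q_i\otimes k$ such that $u^{-1}z\in Q\otimes F'$ is $I$-invariant, where $u^d=t$.
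\end{lemma}

\begin{proof}
Let $P_i\supset Q_i$ be the coweight lattice. The inclusion $Q\subset\bigoplus_iP_i$ factors through $X_*(T)$, so
\[
\fz\subset\bigoplus_i\ker(Q_i\otimes k\to P_i\otimes k)\cong\bigoplus_i(P_i/Q_i)[p]\otimes k.
\]
Suppose that $d_i>1$ and that the $i$-th summand is non-zero. If $d_i=2$, then $p$ is odd, so the type is $A$ or $E_6$, and $\sigma$ acts on $P_i/Q_i$ by $-1$. If $d_i=3$, then the type is $D_4$, $p=2$, and $\sigma$ permutes the three non-zero elements of $P_i/Q_i$ cyclically. In neither case is $1$ an eigenvalue of $\sigma$ on the summand.

Let $z\in\fz$ be an eigenvector of $\sigma$, with eigenvalue $\zeta$ of order $d$. By the above, $d_i=d$ whenever the $i$-th component of $z$ is non-zero. We have $\sigma u=\xi u$ for a root of unity $\xi$ of order $d$. If $\xi=\zeta$, we are done. Otherwise $d=3$, $p=2$ and $\xi=\zeta^2$. In that case we replace $z$ by its image under the Frobenius of $k$, which preserves $\fz$ and squares the eigenvalue.
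\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:locus}]
(1) Every character of $T$ extends to a homomorphism $\cT\to\Res_{\cO'/\cO}\mathbb G_m$, so $\Lie\cT\subset X_*(T)\otimes\cO'$. By Proposition \ref{prop:upper}, the composite
\[
C\longrightarrow\Lie T/\Lie\cT\longrightarrow X_*(T)\otimes(F'/\cO')
\]
is a restriction of $Q_M\otimes(F'/\cO')\to X_*(T)\otimes(F'/\cO')$. As $F'/\cO'$ is a $k$-vector space, the kernel of the latter map is $\fz\otimes_k(F'/\cO')$. This vanishes by \eqref{eq:z}, and Lemma \ref{lem:test} gives normality.

(2) Suppose that $p\mid\#\pi_1(M^{\der})$. Under \eqref{eq:tame} we have $M=\prod_j\Res_{F_j/F}M_j$ and
\[
\#\pi_1(M^{\der})=\prod_j\bigl(\#\pi_1(M_j^{\der})\bigr)^{[F_j:F]}.
\]
The variety $\Gr_{\leq\mu}$ is the corresponding product, and a product of varieties is normal at a point only if each factor is. Replacing $(F,G)$ by a suitable $(F_j,G_j)$, we may thus assume \eqref{eq:reduced}.

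Take $d,z,u$ as in Lemma \ref{lem:central}, and put $E=F(u)$ and $H=u^{-1}z$. Then $H$ lies in $\ft$ but not in $\ft_0$, and it maps to zero in $\Lie T$. By Lemma \ref{lem:test} it suffices to show that its class lies in $C$.

By Lemma \ref{lem:span} we can write $z=\sum_\gamma c_\gamma\gamma$ with $c_\gamma\in k$ and good coroots $\gamma$. Each $\gamma$ lies in a single $Q_i$, so we may discard those with $d_i\neq d$. The remaining ones are defined over $E$, and
\[
H=\frac1d\Tr_{E/F}(H)=\frac1d\sum_\gamma c_\gamma\Tr_{E/F}(u^{-1}\gamma).
\]
If the field of definition of $\gamma$ is $E$, the class of the corresponding term lies in $C$ by Proposition \ref{prop:lower}. Otherwise $d\in\{2,3\}$ and $\gamma$ is defined over $F$, and the term vanishes because $\Tr_{E/F}(u^{-1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The non-normal locus of $\Gr_{\leq\mu}$ is closed and $L^+\cG_x$-stable. If it is non-empty, it therefore contains $t^\lambda$ for the minuscule $\lambda\leq\mu$. Apply Theorem \ref{thm:locus} to this $\lambda$.
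\end{proof}

\subsection{Other levels and wild ramification}
Fix an alcove $\mathbf a$ in the apartment of $S$ with $x$ in its closure. Let $\mathrm{Adm}(\mu)$ be the set of elements of the Iwahori--Weyl group which lie below $t^\nu$ in the Bruhat order for some $\nu\in W_0\mu$. The following deduction is the one of \cite[Proposition 9.1]{HLR} and \cite[Theorem 6.4(1)]{Bie}.

\begin{corollary}\label{cor:adm}
Suppose that $G$ satisfies \eqref{eq:tame} and that $p\nmid\#\pi_1(M_\mu^{\der})$. Let $\bff,\bff'$ be facets in the closure of $\mathbf a$ whose closures contain $x$. Then $\mathcal S_w(\bff',\bff)$ is normal for every $w\in\mathrm{Adm}(\mu)$.
\end{corollary}

\begin{proof}
The map $\Fl_{G,\bff}\to\Gr_{G,x}$ is smooth and proper with connected fibers. So the preimage $Y$ of $\Gr_{\leq\mu}$ is a normal Schubert variety, by Theorem \ref{thm:criterion}. It contains $t^\nu$ for $\nu\in W_0\mu$, and it is stable under $L^+\cG_x\supset L^+\cG_{\bff'}\supset L^+\cG_{\mathbf a}$. Hence it contains $\mathcal S_w(\bff',\bff)$. Finally, an Iwahori Schubert variety contained in a normal one is normal, by \cite[Corollary 2.2]{HLR} applied to each $G_j$.
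\end{proof}

\begin{remark}
The statement of \cite[Theorem 6.4(1)]{Bie} does not ask that the closure of $\bff'$ contain $x$, but some such condition is needed. Take $G=\mathrm{PGL}_2$, $p=2$ and $\mu\neq0$ minuscule. Let $\bff=x$, and let $\bff'=x'$ be the other vertex of $\mathbf a$. One of the two vertices $t^{\pm\mu}x$ of the tree has distance $2$ from $x'$. The closure of its $L^+\cG_{x'}$-orbit is a translate of $\Gr_{\leq2\mu}$, which is not normal. The applications to local models concern $\bff'=\bff$ and are unaffected.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:locus}(1) uses \eqref{eq:tame} only through Theorem \ref{thm:input}(1). It therefore applies to every $G$ for which the Schubert varieties of $G^{\scon}$ are normal, including the wildly ramified groups covered by \cite[Theorem 4.23]{FHLR} and \cite{Lou}.
\end{remark}

\end{document}
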